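\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\hX}{\widehat{\bm X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bayes}{\mathrm{Bayes}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{On the optimality of local estimation on amenable graphs:\\ a proof by hold-out validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

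\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of discrete labels on the vertices of a graph from noisy observations on its edges, when a fraction $\eps$ of the labels is revealed. El Alaoui and Montanari proved that, on graph sequences with a tame amenable limit, a local algorithm asymptotically attains the Bayes risk for almost every $\eps$. Their proof combines entropy identities, martingale limits on the infinite graph, and a decoupling lemma.

We give a short proof that uses none of these tools. A set $S$ with small boundary has only $e^{o(|S|)}$ boundary conditions, so a few additional revealed labels suffice to select one that predicts nearly as well as the true one. The only concentration estimate needed is Hoeffding's. The argument also shows that the exceptional values of $\eps$ form at most a countable set.
\end{abstract}

\section{Introduction}

In many estimation problems on random graphs, the best known efficient algorithms fall well short of the Bayes optimal accuracy (see, e.g., \cite{DKMZ11}). El Alaoui and Montanari \cite{EM21} discovered that this gap closes on grids, and more generally on amenable graphs, once a small fraction of the unknowns is revealed. This paper is concerned with the following question: \emph{What is the most elementary reason for the absence of a gap?}

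The model is as follows. Let $G_n=(V_n,E_n)$ be a graph on $n$ vertices with directed edges, and let $\cX,\cY$ be finite alphabets, with $q=|\cX|$. The labels $(\theta_u)_{u\in V_n}$ are independent and uniform in $\cX$. Given the labels, we observe independently
\[
Y_{uv}\sim Q(\,\cdot\,|\theta_u,\theta_v)\quad\text{for }(u,v)\in E_n,
\qquad
\xi_u=\begin{cases}\theta_u&\text{with probability }\eps,\\ \star&\text{otherwise,}\end{cases}
\quad\text{for }u\in V_n .
\]
Here $Q$ is a fixed probability kernel from $\cX\times\cX$ to $\cY$, and $\star\notin\cX$. For a set of vertices $S$, let $Y^{(\eps)}_S$ be the observations on the vertices of $S$ and on the edges with both endpoints in $S$. Given $f:\cX\to\R$, write $F_u=f(\theta_u)$. An estimator $\hX$ of the matrix $(F_uF_v)_{u,v\in V_n}$ is a function of $Y^{(\eps)}_{V_n}$, and its risk is
\[
\risk_n(\hX;f):=\frac1{n^2}\sum_{u,v\in V_n}\E\big[(F_uF_v-\widehat X_{uv})^2\big].
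\]
The minimum $\risk_n^{\Bayes}(f)$ is attained by $\widehat X^{\Bayes}_{uv}=\E[F_uF_v\,|\,Y^{(\eps)}_{V_n}]$.

We prove the main theorem of \cite{EM21} in the following form. The graph-theoretic terms are recalled in Section~\ref{sec:background}.

\begin{mainthm}\label{thm:A}
Let $f:\cX\to\R$. Suppose that $(G_n)$ converges locally--weakly to a locally finite random rooted graph $(G,o)$ that is almost surely anchored--amenable and tame. For each $l\ge1$ there is an estimator $\hX^{(l)}$, computable in time $O(n^2)$, such that for all but countably many $\eps\in(0,1]$,
\[
\lim_{l\to\infty}\lim_{n\to\infty}\big\{\risk_n(\hX^{(l)};f)-\risk_n^{\Bayes}(f)\big\}=0 .
\]
\end{mainthm}

The statement in \cite{EM21} is for almost every $\eps$ and for $f$ of mean zero. We also recover their Theorem B, on the approximation of posterior marginals. The proof rests on two observations.

\begin{description}
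\item[Extra labels can replace the boundary.] Suppose that an oracle tells us the labels on the boundary $\partial S$ of a finite set $S$. It has at most $q^{|\partial S|}$ possible answers. Without the oracle, we can try them all, and keep the one that best predicts a fresh random sample of labels in $S$. When $|\partial S|\ll|S|$, this is almost as good as hearing the true answer. The oracle is therefore worth less than any increase of $\eps$, and so it is worth nothing outside a countable set of values of $\eps$.

\item[The same oracle handles pairs.] Given the boundary labels of two disjoint sets, their interiors are exactly independent. This bounds the Bayes risk of the matrix problem from below by a one-vertex quantity. No correlations under the posterior have to be estimated.
\end{description}

\section{Related literature}

The proof in \cite{EM21} differentiates a conditional entropy in $\eps$ to bound an integrated mutual information between a vertex and a boundary (Lemma 6.3 there; we use the numbering of the arXiv version). Pinsker's inequality, forward and backward martingale convergence, and mass transport then show that a tail $\sigma$-algebra does not affect the posterior marginals on the infinite graph. This gives their Theorem B. Theorem A requires a further step, based on the decoupling lemma of Montanari \cite{Mon08}. Abbe, Cornacchia, Gu and Polyanskiy \cite[Appendix G]{ACGP21} adapt the same entropy computation to study boundary irrelevance for spin synchronization on amenable graphs. We know of no earlier proof that avoids this computation.

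We keep two ideas from \cite{EM21}: the comparison of a neighborhood with and without its boundary labels, and the use of tameness through mass transport. The first is also standard for block models with side information \cite{KMS16,MX15,ACGP21}. The information-theoretic steps are replaced by Lemma~\ref{lem:holdout}, and the decoupling step by the inequality \eqref{eq:pair-bayes}. We never integrate over $\eps$, and we condition only on finitely many random variables. The results of \cite{EM21} on random regular graphs are a separate matter and are not discussed here.

Selecting from a finite class of predictors by means of a random labeled subsample is a textbook method; see \cite{DEM04} for bounds in the transductive setting. Its closest use to ours is by Foster, Reichman and Sridharan \cite{FRS18}. They build a small class of labelings from edge measurements and choose among them with noisy vertex measurements, obtaining Hamming error rates for binary labels. Here the class is indexed by boundary conditions, and the selection serves only to compare two Bayes risks. Raising $\eps$ slightly to obtain fresh randomness is the sprinkling device of percolation theory.

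\section{Background}\label{sec:background}

\subsection{Local--weak convergence and tameness}

Graphs are connected and locally finite. Isomorphisms preserve the directions of edges, while distances and neighbors ignore them. We write $B(u,r)$ for the ball of radius $r$ about $u$. For a finite set $S$, let $\partial S$ be the set of vertices of $S$ with a neighbor outside $S$, and let $S^\circ=S\setminus\partial S$.

A function of a rooted graph is \emph{local} if it depends only on the isomorphism class of the ball of some fixed radius about the root. Local--weak convergence \cite{BS01} of $(G_n)$ to $(G,o)\sim\rho$ means that
\begin{equation}\label{eq:lwc}
\frac1n\sum_{u\in V_n}h(G_n,u)\longrightarrow\E_\rho\big[h(G,o)\big]\qquad\text{for every bounded local }h.
\end{equation}
In that case, for fixed $r$, only $o(n^2)$ pairs of vertices are within distance $r$. Indeed, for every $M$ their proportion is at most $M/n+\rho(|B(o,r)|>M)+o(1)$. Moreover, the limit satisfies the mass-transport principle \cite{AL07}: for every nonnegative Borel function $\phi$ of doubly rooted graphs,
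\begin{equation}\label{eq:mtp}
\E_\rho\Big[\sum_{u\in V(G)}\phi(G,o,u)\Big]=\E_\rho\Big[\sum_{u\in V(G)}\phi(G,u,o)\Big].
\end{equation}

\begin{definition}[{\cite[Definitions 3.4 and 3.5]{EM21}}]\label{def:tame}
The graph $(G,o)\sim\rho$ is almost surely anchored--amenable and tame if there are finite sets $S_k(G,o)\ni o$, depending measurably on $(G,o)$, such that $|\partial S_k|/|S_k|\to0$ almost surely and
\[
\lim_{t\downarrow0}\,\limsup_{k\to\infty}\rho(\alpha_k\le t)=0,
\qquad\text{where}\quad
\alpha_k(G,o):=\sum_{u\in V(G)}\frac{\one\{o\in S_k(G,u)\}}{|S_k(G,u)|}.
\]
\end{definition}

Measurability means that $\one\{u\in S_k(G,o)\}$ is a Borel function of $(G,o,u)$. The sets may also depend on auxiliary marks, such as an embedding in $\R^d$, provided the marked graph satisfies \eqref{eq:mtp}. The proof is the same in that case.

\subsection{Two standard facts}

The observation model makes sense on any graph. For a finite set $S$ and $v\in S$, define the estimates of $F_v$ without and with the boundary labels:
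\[
m_{v,S}:=\E\big[F_v\,\big|\,Y^{(\eps)}_S\big],\qquad
m^+_{v,S}:=\E\big[F_v\,\big|\,Y^{(\eps)}_S,\theta_{\partial S}\big].
\]

\begin{lemma}[Markov property]\label{lem:markov}
If $v\in S\subseteq T$ with $T$ finite, then $\E[F_v\,|\,Y^{(\eps)}_T,\theta_{T\setminus S^\circ}]=m^+_{v,S}$.
\end{lemma}
\begin{proof}
By Bayes' formula,
\begin{equation}\label{eq:bayes}
\P\big(\theta_T=x\,\big|\,Y_T^{(\eps)}\big)\;\propto\prod_{(u,w)\in E\cap T^2}Q(Y_{uw}|x_u,x_w)\,\prod_{u\in T}\one\big\{\xi_u\in\{x_u,\star\}\big\}.
\end{equation}
Every factor involving a vertex of $S^\circ$ is a function of $x_S$ and $Y^{(\eps)}_S$. Hence the law of $\theta_S$ given $(Y^{(\eps)}_T,\theta_{T\setminus S^\circ})$ depends only on $(Y^{(\eps)}_S,\theta_{\partial S})$.
\end{proof}

\begin{lemma}[Maximal inequality]\label{lem:max}
Suppose that each of $Z_1,\dots,Z_N$ is a sum of at most $k$ independent centered variables, each taking values in an interval of length $c$. Then $\E[\max_iZ_i]\le c\sqrt{k\log N/2}$.
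\end{lemma}
\begin{proof}
Hoeffding's lemma \cite{Hoe63} gives $\E[e^{\lambda Z_i}]\le e^{\lambda^2kc^2/8}$. By Jensen's inequality, $\E[\max_iZ_i]\le\lambda^{-1}\log\sum_i\E[e^{\lambda Z_i}]\le\lambda^{-1}\log N+\lambda kc^2/8$. Optimize over $\lambda>0$.
\end{proof}

\section{Results for asymptotically amenable graphs}\label{sec:results}

From now on the hypotheses of Theorem~\ref{thm:A} are in force, and we rescale so that $|f|\le1$. Set
\[
s:=\E[F_v^2],\qquad a_v(S,\eps):=\E\big[(m_{v,S})^2\big],\qquad b_v(S,\eps):=\E\big[(m^+_{v,S})^2\big].
\]
These numbers are deterministic given the graph. The two estimates of $F_v$ have mean squared errors $s-a_v(S,\eps)$ and $s-b_v(S,\eps)$. For $v\in S\subseteq T$,
\begin{equation}\label{eq:chain}
a_v(S,\eps)\le a_v(T,\eps)\le b_v(T,\eps)\le b_v(S,\eps).
\end{equation}
Each inequality is Jensen's; the last one uses Lemma~\ref{lem:markov} and $\partial T\subseteq T\setminus S^\circ$. Taking extrema over finite sets $S\ni v$, define
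\[
a_v(\eps):=\sup_Sa_v(S,\eps),\quad b_v(\eps):=\inf_Sb_v(S,\eps),\qquad
a(\eps):=\E_\rho[a_o(\eps)],\quad b(\eps):=\E_\rho[b_o(\eps)].
\]
By \eqref{eq:chain}, $a_v(\eps)$ and $b_v(\eps)$ are limits along any increasing sequence of finite sets that exhausts the graph. In particular they are measurable, and $a(\eps)\le b(\eps)$. The heart of the proof is that any increase of $\eps$ reverses this inequality.

\begin{proposition}\label{prop:key}
If $0<\eps<\eps'\le1$, then $b(\eps)\le a(\eps')$.
\end{proposition}

The proof is in Section~\ref{sec:proof}. The proposition implies that the open intervals $(a(\eps),b(\eps))$ are pairwise disjoint. Only countably many can be nonempty, so
\begin{equation}\label{eq:equal}
a(\eps)=b(\eps)\qquad\text{for all but countably many }\eps.
\end{equation}

To apply this to $G_n$, let $N_l(u)$ be the largest ball about $u$ with at most $l$ vertices, and let $W_l(u)$ stand for either $N_l(u)$ or $B(u,l)$. In both cases $W_l(u)\subseteq B(u,l)$, and the sets $W_l(o)$ increase to $V(G)$. Also, $a_u(W_l(u),\eps)$ and $b_u(W_l(u),\eps)$ are bounded local functions. By \eqref{eq:lwc} and bounded convergence, the following limits exist:
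\begin{equation}\label{eq:limits}
\begin{aligned}
\bar a_l&:=\lim_{n\to\infty}\frac1n\sum_{u\in V_n}a_u(W_l(u),\eps),&\qquad\lim_{l\to\infty}\bar a_l&=a(\eps),\\
\bar b_l&:=\lim_{n\to\infty}\frac1n\sum_{u\in V_n}b_u(W_l(u),\eps),&\qquad\lim_{l\to\infty}\bar b_l&=b(\eps).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $W_l=N_l$. Write $m_u,m_u^+,a_u,b_u$ for the quantities attached to the vertex $u$ and the set $N_l(u)$, and let
\[
\widehat X^{(l)}_{uv}:=m_um_v .
\]
To find $N_l(u)$, we run a breadth-first search and stop it once $l+1$ vertices have been seen. This reads the adjacency lists of at most $l$ vertices. By \eqref{eq:bayes}, $m_u$ is then a ratio of two sums of at most $q^l$ terms, which do not involve $\eps$. For fixed $l$, each $m_u$ thus costs $O(n)$ operations at most, and $\hX^{(l)}$ costs $O(n^2)$.

Let $u,v$ be at distance greater than $2l$, and put $S=N_l(u)$, $S'=N_l(v)$. These sets are disjoint, so $(\theta_S,Y^{(\eps)}_S)$ and $(\theta_{S'},Y^{(\eps)}_{S'})$ are independent. Since $\E[F_um_u]=\E[m_u^2]=a_u$, expanding the square gives
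\begin{equation}\label{eq:pair-local}
\E\big[(F_uF_v-\widehat X^{(l)}_{uv})^2\big]=s^2-a_ua_v .
\end{equation}
Next, apply Lemma~\ref{lem:markov} twice with $T=V_n$. Because $v\notin S$ and $\partial S\cap S'=\emptyset$,
\[
\E\big[F_uF_v\,\big|\,Y^{(\eps)}_{V_n},\theta_{V_n\setminus S^\circ}\big]=m_u^+F_v,
\qquad
\E\big[m_u^+F_v\,\big|\,Y^{(\eps)}_{V_n},\theta_{V_n\setminus(S')^\circ}\big]=m_u^+m_v^+ .
\]
The tower property gives $\widehat X^{\Bayes}_{uv}=\E[m_u^+m_v^+\,|\,Y^{(\eps)}_{V_n}]$. By Jensen's inequality and independence,
\begin{equation}\label{eq:pair-bayes}
\E\big[(F_uF_v-\widehat X^{\Bayes}_{uv})^2\big]=s^2-\E\big[(\widehat X^{\Bayes}_{uv})^2\big]\ge s^2-b_ub_v .
\end{equation}
There are only $o(n^2)$ other pairs, and their contributions are bounded. Averaging \eqref{eq:pair-local} and \eqref{eq:pair-bayes}, we obtain
\[
s^2-\bar b_l^{\,2}\le\liminf_{n\to\infty}\risk_n^{\Bayes}(f)\le\limsup_{n\to\infty}\risk_n^{\Bayes}(f)\le\lim_{n\to\infty}\risk_n(\hX^{(l)};f)=s^2-\bar a_l^{\,2}.
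\]
Whenever $a(\eps)=b(\eps)$, both ends tend to $s^2-a(\eps)^2$ as $l\to\infty$, by \eqref{eq:limits}. Hence $\risk_n^{\Bayes}(f)$ converges to this value, and the theorem follows from \eqref{eq:equal}.
\end{proof}

The second result of \cite{EM21} on amenable graphs is an equally direct consequence of \eqref{eq:equal}. Let $\mu_u$ and $\widehat\mu_{u,l}$ be the conditional laws of $\theta_u$ given $Y^{(\eps)}_{V_n}$ and given $Y^{(\eps)}_{B(u,l)}$, respectively.

\begin{mainthm}\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, for all but countably many $\eps\in(0,1]$,
\[
\lim_{l\to\infty}\lim_{n\to\infty}D_{n,l}=0,\qquad\text{where}\quad D_{n,l}:=\frac1n\sum_{u\in V_n}\E\big[\dtv(\widehat\mu_{u,l},\mu_u)\big].
\]
\end{mainthm}
\begin{proof}
Take $W_l(u)=B(u,l)$, and let $\eps$ satisfy $a(\eps)=b(\eps)$ for each of the $q$ functions $f=\one_{\{x\}}$, $x\in\cX$. For such an $f$, orthogonality and \eqref{eq:chain} give
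\[
\E\big[(\mu_u(x)-\widehat\mu_{u,l}(x))^2\big]=a_u(V_n,\eps)-a_u(B(u,l),\eps)\le b_u(B(u,l),\eps)-a_u(B(u,l),\eps).
\]
By \eqref{eq:limits} and Cauchy--Schwarz, $\limsup_nD_{n,l}\to0$ as $l\to\infty$.

It remains to see that $\lim_nD_{n,l}$ exists. For any $L$, the number $D_{n,l}$ is within $D_{n,L}$ of $\frac1n\sum_u\E[\dtv(\widehat\mu_{u,l},\widehat\mu_{u,L})]$, which converges by \eqref{eq:lwc}. So the upper and lower limits of $D_{n,l}$ differ by at most $2\limsup_nD_{n,L}$. Let $L\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:proof}

Fix $\eps<\eps'$. We first prove an inequality that holds on every graph, and then use amenability to make its error term vanish.

\subsection{Choosing a boundary condition by validation}

\begin{lemma}\label{lem:holdout}
For any graph and any finite sets of vertices $A\subseteq S$,
\[
\sum_{v\in A}\big\{b_v(S,\eps)-a_v(S,\eps')\big\}\le C\sqrt{|S|\,|\partial S|},
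\qquad C:=\frac{\sqrt{8\log q}}{\eps'-\eps}.
\]
\end{lemma}
\begin{proof}
Let $\delta=(\eps'-\eps)/(1-\eps)$. Form a set $R$ by including each vertex of $S$ with probability $\delta$, independently of everything else. Revealing $\theta_R$ in addition to $Y^{(\eps)}_S$ produces a copy of $Y^{(\eps')}_S$. Given this copy, the record of which labels were revealed in which round is independent of $\theta$. Hence any function of $(Y_S^{(\eps)},R,\theta_R)$ estimates $F_v$ with mean squared error at least $s-a_v(S,\eps')$.

For each $\sigma\in\cX^{\partial S}$, consider the predictor $m_v^\sigma:=\E[F_v\,|\,Y^{(\eps)}_S,\theta_{\partial S}=\sigma]$, set to $0$ if $\sigma$ has posterior probability zero. It is a function of $Y^{(\eps)}_S$. Define its loss and its validation loss by
\[
L(\sigma):=\sum_{v\in A}(F_v-m_v^\sigma)^2,\qquad
\widehat L(\sigma):=\frac1\delta\sum_{v\in A\cap R}(F_v-m_v^\sigma)^2 .
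\]
Let $\hat\sigma$ be the first minimizer of $\widehat L$ in some fixed order. It is a function of $(Y_S^{(\eps)},R,\theta_R)$, so
\begin{equation}\label{eq:lower}
\E\big[L(\hat\sigma)\big]\ge\sum_{v\in A}\big\{s-a_v(S,\eps')\big\}.
\end{equation}
On the other hand, $\widehat L(\hat\sigma)\le\widehat L(\theta_{\partial S})$, and therefore
\[
L(\hat\sigma)\le\widehat L(\theta_{\partial S})+\max_{\sigma\in\cX^{\partial S}}\big\{L(\sigma)-\widehat L(\sigma)\big\}.
\]
Condition on $(\theta_S,Y^{(\eps)}_S)$, so that only $R$ is random. The first term has mean $L(\theta_{\partial S})$. Each of the $q^{|\partial S|}$ differences $L(\sigma)-\widehat L(\sigma)$ is a sum of $|A|$ independent centered variables, each in an interval of length $4/\delta$. Apply Lemma~\ref{lem:max} and remove the conditioning. Since $m_v^\sigma=m^+_{v,S}$ at $\sigma=\theta_{\partial S}$, we get
\begin{equation}\label{eq:upper}
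\E\big[L(\hat\sigma)\big]\le\sum_{v\in A}\big\{s-b_v(S,\eps)\big\}+\frac1\delta\sqrt{8|S|\,|\partial S|\log q}.
\end{equation}
Compare \eqref{eq:lower} with \eqref{eq:upper}, and use $\delta\ge\eps'-\eps$.
\end{proof}

\subsection{Passing to the root}

Let $g(G,v):=\max\{b_v(\eps)-a_v(\eps'),0\}$. Given a finite set $S$, apply Lemma~\ref{lem:holdout} to $A=\{v\in S:g(G,v)>0\}$. Since $b_v(\eps)\le b_v(S,\eps)$ and $a_v(\eps')\ge a_v(S,\eps')$, it gives
\[
\frac1{|S|}\sum_{v\in S}g(G,v)\le C\sqrt{|\partial S|/|S|}.
\]
Now take the sets $S_k$ of Definition~\ref{def:tame}, and use \eqref{eq:mtp} with
\[
\phi(G,o,u)=\frac{\one\{u\in S_k(G,o)\}}{|S_k(G,o)|}\,g(G,u).
\]
By bounded convergence, as $k\to\infty$,
\[
\E_\rho\big[\alpha_k\,g(G,o)\big]=\E_\rho\Big[\frac1{|S_k|}\sum_{u\in S_k}g(G,u)\Big]\le C\,\E_\rho\Big[\sqrt{|\partial S_k|/|S_k|}\Big]\longrightarrow0 .
\]
Because $0\le g\le1$, for every $t>0$ we have
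\[
\E_\rho\big[g(G,o)\big]\le t^{-1}\E_\rho\big[\alpha_k\,g(G,o)\big]+\rho(\alpha_k\le t).
\]
Let $k\to\infty$ and then $t\downarrow0$. Tameness gives $\E_\rho[g(G,o)]=0$, whence $b(\eps)\le a(\eps')$. \qed

\begin{thebibliography}{DKMZ11}

\bibitem[ACGP21]{ACGP21}
E.~Abbe, E.~Cornacchia, Y.~Gu, and Y.~Polyanskiy, \emph{Stochastic block model entropy and broadcasting on trees with survey}, Conference on Learning Theory, 2021. arXiv:2101.12601.

\bibitem[AL07]{AL07}
D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem[BS01]{BS01}
I.~Benjamini and O.~Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001), 1--13.

\bibitem[DEM04]{DEM04}
P.~Derbeko, R.~El-Yaniv, and R.~Meir, \emph{Explicit learning curves for transduction and application to clustering and compression algorithms}, J. Artificial Intelligence Res. \textbf{22} (2004). arXiv:1107.0046.

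\bibitem[DKMZ11]{DKMZ11}
A.~Decelle, F.~Krzakala, C.~Moore, and L.~Zdeborov\'a, \emph{Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications}, Phys. Rev. E \textbf{84} (2011), 066106.

\bibitem[EM21]{EM21}
A.~El Alaoui and A.~Montanari, \emph{On the computational tractability of statistical estimation on amenable graphs}, Probab. Theory Related Fields \textbf{181} (2021), 815--864. arXiv:1904.03313.

\bibitem[FRS18]{FRS18}
D.~J. Foster, D.~Reichman, and K.~Sridharan, \emph{Inference in sparse graphs with pairwise measurements and side information}, AISTATS, 2018. arXiv:1703.02728.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[KMS16]{KMS16}
V.~Kanade, E.~Mossel, and T.~Schramm, \emph{Global and local information in clustering labeled block models}, IEEE Trans. Inform. Theory \textbf{62} (2016).

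\bibitem[Mon08]{Mon08}
A.~Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecom. \textbf{19} (2008), 385--403.

\bibitem[MX15]{MX15}
E.~Mossel and J.~Xu, \emph{Local algorithms for block models with side information}, arXiv:1508.02344 (2015).

\end{thebibliography}

\end{document}
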